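\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[On the theorems of Pan and Sun]{On the theorems of Pan and Sun for $q$-Euler, $q$-Sali\'e and $q$-Carlitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_n(q)$, $S_n(q)$ and $C_n(q)$ be the $q$-Euler, $q$-Sali\'e and $q$-Carlitz numbers of Pan and Sun. These authors established the $q$-Stern congruence
\[
E_{2n}(q)-E_{2n+2^st}(q)\equiv[2^s]_{q^t}\pmod{(1+q)[2^s]_{q^t}}\qquad(2\nmid t),
\]
and showed that $(1+q)(1+q^2)\cdots(1+q^n)$ is a factor of $S_{2n}(q)$ and of the numerator of $C_{2n}(q)$. We give short proofs of all three results by locating poles at roots of unity of even order. The congruence follows by writing $E_n(q)$ as the value of a polynomial at $q^n$ and taking a divided difference. The two divisibility results follow together from the cancellation of one pole in the logarithm of the generating function.
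\end{abstract}

\subjclass[2020]{Primary 11B65; Secondary 05A30, 11A07, 11B68}
\maketitle

\section{Introduction}

The Euler numbers $E_n$ are the integers appearing in $1/\cosh x=\sum_{n\ge0}E_nx^n/n!$. A classical theorem of Stern \cite{St} says that
\[
E_{2n+2^s}\equiv E_{2n}+2^s\pmod{2^{s+1}}\qquad(n,s\in\N=\{0,1,2,\ldots\}).
\]

Write $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$ and $[n]_q=(1-q^n)/(1-q)$. Pan and Sun \cite{PS} introduced the $q$-Euler numbers through
\begin{equation}\label{E}
\sum_{n=0}^\infty E_n(q)\frac{x^n}{(q;q)_n}
=\bigg(\sum_{n=0}^\infty\frac{q^{n(2n-1)}x^{2n}}{(q;q)_{2n}}\bigg)^{-1}.
\end{equation}
Since Gaussian coefficients lie in $\Z[q]$, the series $\sum a_nx^n/(q;q)_n$ with all $a_n\in\Z[q]$ form a ring, in which those with $a_0=1$ are invertible. Hence $E_n(q)\in\Z[q]$. We have $E_0(q)=1$, $E_2(q)=-q$, and $E_n(q)=0$ for odd $n$. The first theorem of \cite{PS} reduces to Stern's at $q=1$.

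\begin{theorem}[Pan and Sun]\label{T1}
For all $n,s,t\in\N$ with $t$ odd,
\begin{equation}\label{stern}
E_{2n}(q)-E_{2n+2^st}(q)\equiv[2^s]_{q^t}\pmod{(1+q)[2^s]_{q^t}}
\end{equation}
in $\Z[q]$.
\end{theorem}

The original proof is an induction on $n$ that uses a special recursion, the $q$-Chu--Vandermonde identity and a divisibility lemma for Gaussian coefficients. Another route is to replace $q$ by $1/q$ and combine two theorems on $q$-secant numbers. The congruence of D\'esarm\'enien \cite{D}, proved also by Guo and Zeng \cite{GZ} from the $q$-Lucas theorem, handles the simple zeros of the modulus. The congruence of Andrews and Foata \cite{AF} handles the double zero at $q=-1$. Zeng \cite{Z} recently carried the latter to higher order, interpolating Taylor coefficients at $q=-1$ by polynomials in $n$. Our proof uses none of these results and treats all the zeros at once.

The Sali\'e numbers $S_n$ are given by $\cosh x/\cos x=\sum_{n\ge0}S_nx^n/n!$. Carlitz \cite{C} confirmed Gandhi's conjecture \cite{G} that $2^n\mid S_{2n}$. The $q$-analogues considered in \cite{PS} and in \cite{GZ} are, respectively,
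\begin{align}
\sum_{n=0}^\infty S_n(q)\frac{x^n}{(q;q)_n}
&=\sum_{n=0}^\infty\frac{q^{n(n-1)}x^{2n}}{(q;q)_{2n}}\bigg/
\sum_{n=0}^\infty\frac{(-1)^nq^{n(2n-1)}x^{2n}}{(q;q)_{2n}},\label{S}\\
\sum_{n=0}^\infty\tilde S_n(q)\frac{x^n}{(q;q)_n}
&=\sum_{n=0}^\infty\frac{q^{n^2}x^{2n}}{(q;q)_{2n}}\bigg/
\sum_{n=0}^\infty\frac{(-1)^nx^{2n}}{(q;q)_{2n}}.\label{St}
\end{align}
Both $S_n(q)$ and $\tilde S_n(q)$ lie in $\Z[q]$, for the same reason as $E_n(q)$.

\begin{theorem}[Pan and Sun]\label{T2}
For every $n\in\N$ we have $S_{2n}(q)\in(-q;q)_n\Z[q]$.
\end{theorem}

From this Pan and Sun derived the following statement, conjectured in \cite{GZ}.

\begin{corollary}\label{Cor}
For every $n\in\N$ we have $\tilde S_{2n}(q)\in(-q;q)_n\Z[q]$.
\end{corollary}

Carlitz \cite{C} also showed that if $\sinh x/\sin x=\sum_{n\ge0}C_nx^n/n!$, then the numerator of $C_{2n}$ is a multiple of $2^n$. The $q$-Carlitz numbers of \cite{PS} are the rational functions $C_n(q)$ with
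\begin{equation}\label{C}
\sum_{n=0}^\infty C_n(q)\frac{x^n}{(q;q)_n}
=\sum_{n=0}^\infty\frac{q^{n(n-1)}x^{2n+1}}{(q;q)_{2n+1}}\bigg/
\sum_{n=0}^\infty\frac{(-1)^nq^{n(2n+1)}x^{2n+1}}{(q;q)_{2n+1}}.
\end{equation}

\begin{theorem}[Pan and Sun]\label{T3}
Let $n\in\N$, and write $C_{2n}(q)=A/B$ with $A,B\in\Z[q]$. Then $A\in(-q;q)_n\Z[q]$.
\end{theorem}

The only earlier proofs of Theorems \ref{T2} and \ref{T3} known to us are the original ones. They rest on a long simultaneous induction for two families of alternating sums of Gaussian coefficients \cite[Theorem 3.1]{PS}, followed by two more lemmas and a separate induction for each theorem. No such sums occur below.

Our approach is to work in the ring
\[
R=\{f\in\C(q):\ f\text{ has no pole at any root of unity of even order}\}.
\]
It contains $\C[q,q^{-1}]$, and also $1/(1-q^k)$ for each odd $k$. Since $\Q\subset R$, the maps $\exp$ and $\log$ interchange $xR[[x]]$ and $1+xR[[x]]$. We return from $R$ to $\Z[q]$ by the following observation, in which $D$ is any product of factors $1+q^k$ with $k\ge1$:
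\begin{equation}\label{div}
A\in\Z[q]\ \text{ and }\ A/D\in R\quad\Longrightarrow\quad A/D\in\Z[q].
\end{equation}
Indeed, all zeros of $D$ are roots of unity of even order, so $A/D$ is a polynomial. Its coefficients are integers because $D$ is monic.

Section 2 proves Theorem \ref{T1}, quoting only Euler's two expansions of $(x;q)_\infty^{\pm1}$. Section 3, which is independent of Section 2, proves one theorem on quotients of $q$-series. In Section 4 we read off Theorems \ref{T2} and \ref{T3} and Corollary \ref{Cor} as special cases.

\section{Proof of Theorem \ref{T1}}

\begin{lemma}\label{L}
For each $N\in\N$ there is a polynomial $P(y)\in R[y]$ such that $E_j(q)=P(q^j)$ for $j=0,1,\ldots,N$.
\end{lemma}

\begin{proof}
Let $e(x)=\prod_{i\ge0}(1-xq^i)^{-1}=\exp\sum_{k\ge1}x^k/(k(1-q^k))$. Euler's identities \cite[Corollary 10.2.2]{AAR} state that
\[
e(x)=\sum_{n=0}^\infty\frac{x^n}{(q;q)_n}\qquad\text{and}\qquad
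\frac1{e(-x)}=\sum_{n=0}^\infty\frac{q^{n(n-1)/2}x^n}{(q;q)_n}.
\]
The series inverted in \eqref{E} is the even part of the second one, so
\begin{equation}\label{fac}
\sum_{n=0}^\infty E_n(q)\frac{x^n}{(q;q)_n}
=\frac2{1/e(x)+1/e(-x)}=e(x)\cdot\frac2{1+e(x)/e(-x)}.
\end{equation}
Now
\[
\frac{e(x)}{e(-x)}=\exp\sum_{k\text{ odd}}\frac{2x^k}{k(1-q^k)}\in1+xR[[x]],
\]
so the last factor in \eqref{fac} is a series $\sum_{k\ge0}g_kx^k$ with all $g_k\in R$. The coefficient of $x^j$ in \eqref{fac} gives
\[
E_j(q)=\sum_{k=0}^jg_k\frac{(q;q)_j}{(q;q)_{j-k}}=\sum_{k=0}^jg_k\prod_{0\le i<k}(1-q^{j-i}).
\]
The product vanishes when $k>j$. Hence we may take
\[
P(y)=\sum_{k=0}^Ng_k\prod_{0\le i<k}(1-q^{-i}y).\qedhere
\]
\end{proof}

\begin{remark}
The factorization \eqref{fac} appears in the proof of \cite[Lemma 2.1]{PS}, where it is turned into a recursion. Here it is used as an explicit formula. For odd $k$, the quantities $(q;q)_kg_k$ are the $q$-tangent numbers up to sign. The fact that $g_k\in R$ is thus also contained in Foata's refinement \cite{F} of a theorem of Andrews and Gessel \cite{AG}.
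\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $P$ from Lemma \ref{L} with $N=2n+2^st$.

If $s=0$, then $N$ is odd and $E_N(q)=0$. At $q=-1$ we have $P(q^{2n})=P(q^0)$, so $E_{2n}(-1)=E_0(-1)=1$. This is \eqref{stern}.

Let $s\ge1$, and put $\Delta(y,z)=(P(y)-P(z))/(y-z)\in R[y,z]$. For even $j$ and $l$, the value of $\Delta(q^j,q^l)$ at $q=-1$ does not depend on $j$ and $l$, because $q^j=q^l=1$ there. This value is $1/2$, since
\[
\Delta(q^0,q^2)=\frac{E_0(q)-E_2(q)}{1-q^2}=\frac1{1-q}.
\]
As $q^{2n}-q^N=q^{2n}(1-q^t)[2^s]_{q^t}$, we get
\[
\frac{E_{2n}(q)-E_N(q)}{[2^s]_{q^t}}=q^{2n}(1-q^t)\,\Delta(q^{2n},q^N).
\]
The right side belongs to $R$ and equals $1$ at $q=-1$. Since $[2^s]_{q^t}=\prod_{0\le r<s}(1+q^{2^rt})$, it belongs to $\Z[q]$ by \eqref{div}. It is therefore congruent to $1$ modulo $1+q$, which is \eqref{stern}.
\end{proof}

\begin{remark}
The same argument proves an extension stated without proof in \cite[Remark 2.1]{PS}. Let $K\ge2$ be a power of $2$, let $Q=q^{K/2}$, and let $E_n^{(K)}(q)/(q;q)_n$ be the coefficient of $x^n$ in the reciprocal of $\sum_{m\ge0}q^{\binom{Km}2}x^{Km}/(q;q)_{Km}$. The assertion is that, for $s\ge1$ and odd $t\ge 1$,
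\[
E^{(K)}_{Kn}(q)-E^{(K)}_{K(n+2^{s-1}t)}(q)\equiv(K-1)[2^s]_{Q^t}\pmod{(1+Q)[2^s]_{Q^t}}.
\]
In the definition of $R$, replace ``even order'' by ``order divisible by $K$''. All zeros of the modulus have such an order. The generating function is $Ke(x)\big/\sum_{\omega^K=1}e(x)/e(\omega x)$, and $\log(e(x)/e(\omega x))$ has no term $x^k$ with $K\mid k$, so Lemma \ref{L} still holds. At each zero of $1+Q$, and for multiples $j,l$ of $K$, the divided difference $\Delta(q^j,q^l)$ takes the same value as $\Delta(1,q^K)=(1+Q^{K-1})/(1-Q^2)$, namely $(K-1)/2$. The left side divided by $[2^s]_{Q^t}$ is thus a polynomial equal to $K-1$ at each of these simple zeros, as required.
\end{remark}

\section{An auxiliary theorem}

Fix $\delta\in\{0,1\}$. For $a\in\N$ and $b\in\Z$ put
\[
F_{a,b}(x)=\sum_{n=0}^\infty\frac{(-1)^{an}q^{an^2+bn}}{(q^{1+\delta};q)_{2n}}\,x^n.
\]
With $u=q^{2\delta-1}$, the denominator here is $\prod_{j=1}^n(1-q^{2j})(1-uq^{2j})$.

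\begin{theorem}\label{Aux}
Let $a,a'\in\N$ and $b,b'\in\Z$ with $b\equiv b'\pmod2$, and write
\[
\frac{F_{a,b}(x)}{F_{a',b'}(x)}=\sum_{n=0}^\infty h_n\frac{x^n}{(q;q)_{2n}}.
\]
Then $h_n/(-q;q)_n\in R$ for all $n\in\N$.
\end{theorem}

\begin{proof}
(i) Write $F=F_{a,b}=\sum_{n\ge0}f_nx^n$ and $\log F=\sum_{k\ge1}\ell_kx^k$. We first show that
\begin{equation}\label{simple}
(1-q^{2k})\ell_k\in R\qquad\text{for all }k\ge1.
\end{equation}
With $c=(-1)^aq^{a+b}$ we have $(1-q^{2n})(1-uq^{2n})f_n=cq^{2a(n-1)}f_{n-1}$ for $n\ge1$, that is,
\[
F(x)-F(q^2x)-u\big(F(q^2x)-F(q^4x)\big)=cxF(q^{2a}x).
\]
Divide by $F(x)$ and set $V(x)=1-F(q^2x)/F(x)=\sum_{n\ge1}v_nx^n$. The result is
\[
V(x)-uV(q^2x)=cx\prod_{0\le j<a}\big(1-V(q^{2j}x)\big)-uV(x)V(q^2x).
\]
The coefficient of $x^n$ on the left is $(1-uq^{2n})v_n$. On the right it is a polynomial in $v_1,\ldots,v_{n-1}$ over $\Z[q,q^{-1}]$. Since $uq^{2n}$ is an odd power of $q$, the factor $1-uq^{2n}$ is a unit of $R$, and so every $v_n$ lies in $R$. Hence
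\[
\sum_{k\ge1}(q^{2k}-1)\ell_kx^k=\log(1-V(x))\in R[[x]],
\]
which is \eqref{simple}.

(ii) Define $f'_n$ and $\ell'_k$ in the same way from $F_{a',b'}$, and put $\lambda_k=\ell_k-\ell'_k$. Let $\zeta$ be a root of unity of order $2d$, so that $\zeta^d=-1$. By \eqref{simple}, $\lambda_k$ has at most a simple pole at $\zeta$, and none unless $d\mid k$.

We claim that $\lambda_d$ has no pole at $\zeta$ either. The difference $\ell_d-f_d$ is a polynomial over $\Q$ in $f_1,\ldots,f_{d-1}$, which are regular at $\zeta$. The same holds for $\ell'_d-f'_d$. So it suffices to examine
\[
f_d-f'_d=\frac{(-1)^{ad}q^{d(ad+b)}-(-1)^{a'd}q^{d(a'd+b')}}{(q^{1+\delta};q)_{2d}}.
\]
At $q=\zeta$ the denominator has a simple zero, coming from $1-q^{2d}$, and the numerator equals $(-1)^b-(-1)^{b'}=0$. This proves the claim.

Thus, at $\zeta$, the function $\lambda_k$ is regular for $k<2d$ and has at most a simple pole for $k\ge2d$. The coefficient $h_n/(q;q)_{2n}$ of $x^n$ in $\exp\sum_k\lambda_kx^k$ is a $\Q$-linear combination of products $\lambda_{k_1}\cdots\lambda_{k_r}$ with $k_1+\cdots+k_r=n$. Its pole at $\zeta$ therefore has order at most $\lfloor n/(2d)\rfloor$, which is exactly the order of vanishing of $(q;q)_n$ at $\zeta$. Since $(q;q)_{2n}=(q;q^2)_n(q;q)_n(-q;q)_n$, it follows that
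\[
\frac{h_n}{(-q;q)_n}=(q;q^2)_n\cdot(q;q)_n\,\frac{h_n}{(q;q)_{2n}}
\]
is regular at $\zeta$. As $\zeta$ was an arbitrary root of unity of even order, the theorem is proved.
\end{proof}

\begin{remark}
The idea in (i), that a Riccati equation for the ratio $F(q^2x)/F(x)$ controls the poles of $\log F$, is borrowed from the theory of admissible series. See Kontsevich and Soibelman \cite{KS}, and Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}. No result of that theory is used here.
\end{remark}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{Cor}]
Take $\delta=0$. Replacing $x^2$ by $-x$ in \eqref{S} and \eqref{St} gives
\[
\sum_{n=0}^\infty\frac{(-1)^nS_{2n}(q)x^n}{(q;q)_{2n}}=\frac{F_{1,-1}(x)}{F_{2,-1}(x)},
\qquad
\sum_{n=0}^\infty\frac{(-1)^n\tilde S_{2n}(q)x^n}{(q;q)_{2n}}=\frac{F_{1,0}(x)}{F_{0,0}(x)}.
\]
By Theorem \ref{Aux}, both $S_{2n}(q)/(-q;q)_n$ and $\tilde S_{2n}(q)/(-q;q)_n$ lie in $R$. By \eqref{div} they lie in $\Z[q]$.
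\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\delta=1$. Cancel $x/(1-q)$ from the quotient in \eqref{C} and replace $x^2$ by $-x$. This gives
\[
\sum_{n=0}^\infty\frac{(-1)^nC_{2n}(q)x^n}{(q;q)_{2n}}=\frac{F_{1,-1}(x)}{F_{2,1}(x)}.
\]
By Theorem \ref{Aux}, $A/(-q;q)_n=B\cdot C_{2n}(q)/(-q;q)_n$ lies in $R$. By \eqref{div} it lies in $\Z[q]$.
\end{proof}

\begin{thebibliography}{GSWZ}

\bibitem[AAR]{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge Univ. Press, Cambridge, 1999.

\bibitem[AF]{AF} G. E. Andrews and D. Foata, \emph{Congruences for the $q$-secant numbers}, European J. Combin. \textbf{1} (1980), 283--287.

\bibitem[AG]{AG} G. E. Andrews and I. Gessel, \emph{Divisibility properties of the $q$-tangent numbers}, Proc. Amer. Math. Soc. \textbf{68} (1978), 380--384.

\bibitem[C]{C} L. Carlitz, \emph{The coefficients of $\cosh x/\cos x$}, Monatsh. Math. \textbf{69} (1965), 129--135.

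\bibitem[D]{D} J. D\'esarm\'enien, \emph{Un analogue des congruences de Kummer pour les $q$-nombres d'Euler}, European J. Combin. \textbf{3} (1982), 19--28.

\bibitem[F]{F} D. Foata, \emph{Further divisibility properties of the $q$-tangent numbers}, Proc. Amer. Math. Soc. \textbf{81} (1981), 143--148.

\bibitem[G]{G} J. M. Gandhi, \emph{The coefficients of $\cosh x/\cos x$ and a note on Carlitz's coefficients of $\sinh x/\sin x$}, Math. Mag. \textbf{31} (1958), 185--191.

\bibitem[GSWZ]{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier, \emph{The Habiro ring of a number field}, arXiv:2412.04241.

\bibitem[GZ]{GZ} V. J. W. Guo and J. Zeng, \emph{Some arithmetic properties of the $q$-Euler numbers and $q$-Sali\'e numbers}, European J. Combin. \textbf{27} (2006), 884--895.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

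\bibitem[PS]{PS} H. Pan and Z.-W. Sun, \emph{On $q$-Euler numbers, $q$-Sali\'e numbers and $q$-Carlitz numbers}, Acta Arith. \textbf{124} (2006), 41--57.

\bibitem[St]{St} M. A. Stern, \emph{Zur Theorie der Eulerschen Zahlen}, J. Reine Angew. Math. \textbf{79} (1875), 67--98.

\bibitem[Z]{Z} J. Zeng, \emph{Higher-order cyclotomic congruences for $q$-secant and generalized $q$-Euler numbers}, arXiv:2608.05829.

\end{thebibliography}

\end{document}
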